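# A one-substitution proof of stability for the cosmological Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fajman, Maliborski, Ofner, Oliynyk and Wyatt proved that homogeneous isothermal self-gravitating fluids on a torus with scale factor $t^\alpha$ are stable when $\alpha>2/3$. We give a short proof. Adding a multiple of the gravitational field to the velocity leaves the principal part of the equations unchanged and moves half of the friction onto the density. The textbook $H^s$ energy inequality then proves the theorem. The proof covers every $\alpha>2/3$ and every initial time, and for $\alpha<1$ it gives the decay rate $t^{-\alpha/2}$ without loss.

## 1. The theorem

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, and let a bar denote the mean over $\mathbb T^3$. A self-gravitating fluid with pressure $p=K\rho$, density $\rho=t^{-3\alpha}e^L$ and expansion-normalized velocity $v$ obeys

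$$
\begin{aligned}
DL+t^{-\alpha}\operatorname{div}v&=0,\\
Dv+Kt^{-\alpha}\nabla L&=-\frac{\alpha}{t}\,v+t^{-\alpha}\nabla\phi,\\
-\Delta\phi&=t^{-\alpha}\big(e^L-\overline{e^L}\big),\qquad \bar\phi=0,
\end{aligned}
\tag{1}
$$

where $D=\partial_t+t^{-\alpha}v\cdot\nabla$. This is the system of [1, §3.1].

**Theorem 1.** *Let $s\ge3$ be an integer, and let $\alpha>2/3$, $K>0$, $t_0>0$ and $L_0\in\mathbb R$. There are $\delta,C>0$ with the following property. Suppose that $\mathring L,\mathring v\in H^s(\mathbb T^3)$ satisfy*

$$
\varepsilon:=\|\nabla\mathring L\|_{H^{s-1}}+\|\mathring v\|_{H^s}<\delta,\qquad \overline{\mathring L}\le L_0+1. \tag{2}
$$

*Then (1) has a unique solution*

$$
(L,v,\phi)\in C([t_0,\infty);H^s)\cap C^1([t_0,\infty);H^{s-1})
$$

*with $(L,v)(t_0)=(\mathring L,\mathring v)$. With $M=\overline{\exp\mathring L}$, it satisfies*

$$
\|L(t)-\log M\|_{H^s}+\|v(t)\|_{H^s}\le C\varepsilon\,t^{-\gamma},
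$$

*where $\gamma=\alpha/2$ if $\alpha<1$, $\gamma=\gamma(s,K)>0$ if $\alpha=1$, and $\gamma=0$ if $\alpha>1$.*

The existence and uniqueness statement is Theorem 1 of [1]. The smallness condition there is written with $\partial(\mathring L-L_0)$, from which the constant $L_0$ drops out. Control of the mean of $\mathring L$ is thus left implicit, although the proof in [1] uses it. We make it explicit in (2).

Since $L_0$ is arbitrary, data of any mean are covered, and $\delta$ depends on the mean only through an upper bound. This costs no generality: the appendix proves that the statement is false if $\delta$ is required to be independent of such a bound.

### Previous results

Stabilization of fluids by expansion was discovered by Brauer, Rendall and Reula [2]. For relativistic fluids on fixed backgrounds, see [3] for accelerated expansion, [4] for linear expansion, and [5, 6] for decelerated expansion. More recently, Ofner and Oliynyk [7] proved that the relativistic threshold is sharp, and Bernhardt, Fajman and Wyatt [8] proved a stability theorem for Einstein–de Sitter universes. These two papers concern different systems.

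The only proof of Theorem 1 that I know of is the original one. Its difficulty is that friction acts on $v$ alone, while $L$ must also be shown to decay. The authors of [1] handle this with corrected energies

$$
\|v\|_{\dot H^k}^2+K\|L\|_{\dot H^k}^2+\alpha t^{\alpha-1}(\partial^{k-1}v,\partial^kL)_{L^2},\qquad 1\le k\le s. \tag{3}
$$

They prove a coercivity lemma, and they compute the evolution of all three terms at first order and again at higher order. They control the means $\bar v$ and $\bar L$ by separate differential equations. The resulting decay rate is $t^{-\alpha/2+\eta}$ for small $\eta>0$.

### What is new

We replace this construction by one change of unknown, (6) below.

* **No corrected energies.** We use one ordinary $H^s$ norm and apply the standard energy inequality once.
* **No coercivity lemma.** Our energy is a sum of squares at all times. By contrast, (3) is indefinite when $\alpha t^{\alpha-1}>2\sqrt K$, as $L=\cos x_1$, $v=\sqrt K\sin x_1\,e_1$ shows.
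* **No estimates for the means.** In the new equations the damping acts on all Fourier modes, including the constant one.
* **No loss in the decay rate** for $2/3<\alpha<1$.

The physical mechanism is the one identified in [1]: sound waves share the friction between velocity and density. The simplification comes from building this into the equations before taking any derivatives.

The substitution is a first-order form of the classical Liouville transformation for damped waves, which here would multiply the density perturbation by $t^{\alpha/2}$. It also resembles Haspot's effective velocity for viscous fluids [9], which builds on Hoff's work on the effective viscous flux [10]. A different, pointwise change of fluid variables is used in [4].

## 2. Standard tools

Write $\langle f,h\rangle=\sum_{|\nu|\le s}\int\partial^\nu f\cdot\partial^\nu h$, and let $\|\cdot\|$ be the corresponding $H^s$ norm. Since $s\ge3$, the space $H^s$ is an algebra and embeds in $C^1$.

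We use two textbook facts about symmetric hyperbolic systems; see [11, Ch. 2] or [12, Ch. 16]. Both hold for every $\alpha$, and both are also used in [1].

**Local existence.** *For $H^s$ data, (1) has a unique maximal solution in $C([t_0,T);H^s)\cap C^1([t_0,T);H^{s-1})$. If $\|L\|+\|v\|$ is bounded on $[t_0,T)$, then $T=\infty$.*

The nonlocal force does not affect the usual iteration. The map $L\mapsto\nabla\phi$ is continuous on $H^s$, and on bounded subsets of $H^s$ it is bounded in $H^s$ and Lipschitz in $L^2$. See [13] and [2, §3].

**Energy inequality.** *Let $v,F,G\in C(I;H^s)$ on an interval $I\subset(0,\infty)$. Suppose that $\ell,w\in C(I;H^s)\cap C^1(I;H^{s-1})$ solve*

$$
D\ell+t^{-\alpha}\operatorname{div}w=F,\qquad Dw+Kt^{-\alpha}\nabla\ell=G.
$$

*Then $E=K\|\ell\|^2+\|w\|^2$ satisfies*

$$
\tfrac12\dot E\le K\langle F,\ell\rangle+\langle G,w\rangle+C_s\,t^{-\alpha}\|v\|\,E. \tag{4}
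$$

To recall the proof, apply $\partial^\nu$ to the equations and pair them with $K\partial^\nu\ell$ and $\partial^\nu w$. The terms containing $\operatorname{div}w$ and $\nabla\ell$ cancel. The transport terms are bounded using

$$
\int f\,v\cdot\nabla f=-\tfrac12\int f^2\operatorname{div}v,\qquad \|[\partial^\nu,v\cdot\nabla]f\|_{L^2}\le C_s\|v\|\,\|f\|.
$$

At top order, Friedrichs mollifiers justify the integrations by parts.

## 3. Proof of Theorem 1

Consider the maximal solution on $[t_0,T)$. Constants $C$ depend only on $s,\alpha,K,t_0,L_0$ and on a number $\beta\ge0$, which will be fixed in terms of these in Step 3.

### Step 1. The substitution

The first equation of (1) says that $\partial_te^L=-t^{-\alpha}\operatorname{div}(e^Lv)$. Hence $\overline{e^L}=M$ at all times. Put

$$
\ell=L-\log M,\qquad g=\nabla\Delta^{-1}(1-e^\ell),
$$

so that $\nabla\phi=Mt^{-\alpha}g$. Let $Q=\nabla\Delta^{-1}\operatorname{div}$, the orthogonal projection of $H^s$ onto gradient fields. Then

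$$
\operatorname{div}g=1-e^\ell,\qquad \partial_tg=t^{-\alpha}Q(e^\ell v),\qquad Qg=g. \tag{5}
$$

Define

$$
\boxed{\,w=v+\beta t^{\alpha-1}g.\,} \tag{6}
$$

By (1) and (5),

$$
\begin{aligned}
D\ell+t^{-\alpha}\operatorname{div}w&=\frac\beta t(1-e^\ell),\\
Dw+Kt^{-\alpha}\nabla\ell&=-\frac\alpha t v+\big(Mt^{-2\alpha}+\beta(\alpha-1)t^{\alpha-2}\big)g+\frac\beta t\big(Q(e^\ell v)+v\cdot\nabla g\big).
\end{aligned}
$$

Separate off the quadratic terms

$$
q_1=1+\ell-e^\ell,\qquad q_2=Q\big((e^\ell-1)v\big)+v\cdot\nabla g,
$$

and insert $v=w-\beta t^{\alpha-1}g$ in the linear ones. With $\mu=\beta(2\alpha-1-\beta)$, we obtain

$$
\begin{aligned}
D\ell+t^{-\alpha}\operatorname{div}w&=-\frac\beta t\,\ell+\frac\beta t\,q_1,\\
Dw+Kt^{-\alpha}\nabla\ell&=-\frac{\alpha-\beta Q}{t}\,w+\big(\mu t^{\alpha-2}+Mt^{-2\alpha}\big)g+\frac\beta t\,q_2.
\end{aligned}
\tag{7}
$$

Thus $\ell$ is damped at rate $\beta/t$, and $w$ at rate at least $(\alpha-\beta)/t$.

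### Step 2. The energy inequality

Let $E=K\|\ell\|^2+\|w\|^2$. Whenever $K\|\ell\|^2\le1$, the exponential series in the algebra $H^s$ gives

$$
\|e^\ell-1\|+\|g\|_{H^{s+1}}\le C_0\|\ell\|,\qquad \|q_1\|\le C_0\|\ell\|^2, \tag{8}
$$

where $C_0$ depends only on $s$ and $K$. Here we used that $\nabla\Delta^{-1}$ gains one derivative.

Since $e^\ell$ has mean one, $\ell$ vanishes somewhere, so $\|\ell\|_{L^\infty}\le C\|\nabla L\|_{L^\infty}$. For small $\delta$, conditions (2) and (8) therefore give

$$
\|\ell(t_0)\|\le C\varepsilon,\qquad E(t_0)\le C\varepsilon^2,\qquad \log M=\overline{\mathring L}-\bar\ell(t_0)\le L_0+2.
$$

We will take $\beta=0$ when $\alpha>1$, so in all cases $\beta t^{\alpha-1}\le C$ for $t\ge t_0$. As long as $E\le1$, it follows from (6) and (8) that

$$
\|v\|\le CE^{1/2},\qquad \frac\beta t\big(\|q_1\|+\|q_2\|\big)\le Ct^{-\alpha}E.
$$

Apply (4) to (7) and use $\langle Qw,w\rangle\le\|w\|^2$. As long as $E\le1$, this gives

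$$
\tfrac12\dot E\le-\frac{\beta K\|\ell\|^2+(\alpha-\beta)\|w\|^2}{t}+C_0|\mu|t^{\alpha-2}\|\ell\|\|w\|+Ct^{-2\alpha}E+Ct^{-\alpha}E^{3/2}. \tag{9}
$$

### Step 3. The choice of $\beta$

* If $\alpha<1$, take $\beta=\gamma=\alpha/2$. The first term on the right of (9) equals $-\gamma E/t$, and the second is at most $Ct^{\alpha-2}E$.
* If $\alpha>1$, take $\beta=\gamma=0$. The first term is nonpositive and the second vanishes.
* If $\alpha=1$, take $\beta=\min\{1/2,\,K/(2C_0^2)\}$ and $\gamma=\beta/2$. Then $|\mu|\le\beta$ and $C_0\beta\|\ell\|\|w\|\le\frac\beta2K\|\ell\|^2+\frac14\|w\|^2$. The first two terms therefore sum to at most $-\gamma E/t$.

Set $f=t^{-2\alpha}+t^{\alpha-2}$ if $\alpha<1$, and $f=t^{-2\alpha}$ otherwise. In every case, $Y=(t/t_0)^{2\gamma}E\ge E$ satisfies

$$
\dot Y\le C\big(f(t)+t^{-\alpha-\gamma}Y^{1/2}\big)Y\qquad\text{as long as }Y\le1. \tag{10}
$$

### Step 4. Conclusion

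The function $f$ is integrable on $[t_0,\infty)$, and $\alpha+\gamma>1$. For $\alpha<1$, the last inequality is exactly the hypothesis $\alpha>2/3$.

Grönwall's inequality now gives $Y(t)\le CY(t_0)\le C_1\varepsilon^2$ as long as $Y\le1$, with $C_1$ independent of $t$ and of the data. Choose $\delta$ so that $C_1\delta^2<1$. By continuity $Y$ never reaches $1$. Hence

$$
\|\ell\|+\|v\|\le CE^{1/2}\le C\varepsilon\,t^{-\gamma}\qquad\text{on }[t_0,T).
$$

The continuation criterion gives $T=\infty$. Uniqueness is part of the local theory, and the regularity of $\phi$ follows from the Poisson equation. ∎

## 4. Two by-products

For a repulsive force, only the sign of $Mt^{-2\alpha}$ in (7) changes. Theorem 1 therefore holds in that case too, as was noted in [1].

Inequality (10) also gives information at and below the threshold.

**Corollary 2.** *Let $1/2<\alpha\le2/3$, with the other parameters as in Theorem 1. There are $\delta,c>0$ such that, for data satisfying (2) with $\varepsilon>0$, the maximal existence time satisfies*

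$$
T\ge c\,\varepsilon^{-2/(2-3\alpha)}\quad\text{if }\alpha<2/3,\qquad T\ge t_0e^{c/\varepsilon}\quad\text{if }\alpha=2/3.
$$

*Proof.* Steps 1–3 are unchanged, and $f$ is still integrable. There is thus a constant $C_1$ such that, as long as $Y\le3C_1\varepsilon^2\le1$, inequality (10) gives

$$
Y(t)\le C_1\varepsilon^2\exp\Big(C\varepsilon\int_{t_0}^t\sigma^{-3\alpha/2}\,d\sigma\Big).
$$

Since $e<3$, the bound persists, and the solution continues, as long as the exponent is at most $1$. Evaluating the integral gives the claim. ∎

The power $2/(2-3\alpha)$ is the one observed numerically, without gravity, in [1, §4.3]. Relativistic analogues are proved in [7].

## Appendix. The dependence on the mean is necessary

This appendix is not used in the proof of Theorem 1. It shows that the second condition in (2) cannot be omitted. The construction is the classical spherical "top-hat" collapse [14], arranged so that the collapse ends before sound reaches the centre.

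**Proposition 3.** *Let $s\ge3$ and $\alpha,K,t_0,\delta>0$. There are smooth data with $\mathring v=0$ and $\|\nabla\mathring L\|_{H^{s-1}}<\delta$ for which (1) has no global $H^s$ solution.*

*Proof.* Choose a smooth radial function $\chi$, supported in $|x|<1$, with $\chi=1$ on $|x|\le\frac12$ and $\int\chi=0$. Put

$$
\mathring L=\log M+\log(1+\eta\chi).
$$

Fix $\eta>0$ so small that $1+\eta\chi>0$ and $\|\nabla\mathring L\|_{H^{s-1}}<\delta$. This choice does not depend on $M$. Fix $t_1>t_0$ with $\sqrt K\int_{t_0}^{t_1}t^{-\alpha}dt\le1$. We assume that the solution of (1) exists on $[t_0,t_1]$ and obtain a contradiction for large $M$.

*Reduction to a local system.* On $\mathbb R^3$, consider

$$
D\ell+t^{-\alpha}\operatorname{div}v=0,\qquad Dv+Kt^{-\alpha}\nabla\ell=-\frac\alpha tv+Mt^{-2\alpha}g,\qquad \partial_tg=t^{-\alpha}e^\ell v, \tag{11}
$$

with data

$$
\ell=\log(1+\eta\chi),\qquad v=0,\qquad g=-\eta x\int_0^1\sigma^2\chi(\sigma x)\,d\sigma.
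$$

These data are smooth, radial and supported in $|x|\le1$, and they satisfy $\operatorname{div}g=1-e^\ell$. System (11) is symmetric hyperbolic, with symmetrizer $\operatorname{diag}(K,I,I)$. It has a unique $H^s$ solution, which continues as long as its $H^s$ norm stays bounded [11, Ch. 2].

We also use finite speed of propagation. Suppose that two $C^1$ solutions agree initially on $|x-x_0|\le r(t_0)$. Then they agree on $|x-x_0|\le r(t)$, provided that $r>0$ and

$$
t^\alpha\dot r\le\min\{0,\ v\cdot n-\sqrt K\}\quad\text{on }|x-x_0|=r(t). \tag{12}
$$

Here $v$ is the velocity of one of the two solutions, and $n$ is the outer normal. Indeed, (12) makes the boundary term nonpositive in the $L^2$ energy estimate for their difference.

Comparison with the zero solution shows that our solution of (11) is supported in $|x|\le2$ for $t\le t_1$. By uniqueness and $O(3)$-invariance it is radial, so $g$ is the gradient of a function supported in the same ball. Moreover $\partial_t(\operatorname{div}g+e^\ell)=0$, so $\operatorname{div}g=1-e^\ell$.

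The periodic extension of $(\ell+\log M,v)$ therefore solves (1), and so it equals the assumed solution. In particular, $(\ell,v,g)$ stays bounded in $H^s$, and the solution of (11) exists on all of $[t_0,t_1]$.

*The collapsing core.* Direct substitution shows that

$$
e^\ell=(1+\eta)J^{-3},\qquad v=t^\alpha\frac{\dot J}{J}\,x,\qquad g=\tfrac13(1-e^\ell)\,x \tag{13}
$$

solves (11) if $J(t)>0$ solves

$$
\frac d{dt}\big(t^{2\alpha}\dot J\big)=\frac M3t^{-\alpha}\big(J-(1+\eta)J^{-2}\big),\qquad J(t_0)=1,\quad\dot J(t_0)=0.
$$

At $t=t_0$, (13) agrees with our data on $|x|\le\frac12$.

For $0<J\le1$, the right side of this equation is at most $-\frac13M\eta\,t^{-\alpha}J^{-2}$. Hence $J$ is strictly decreasing. Multiplying by $2t^{2\alpha}\dot J\le0$ gives

$$
\frac d{dt}\big(t^{2\alpha}\dot J\big)^2\ge\tfrac23M\eta\,t_0^\alpha\,\frac d{dt}J^{-1}.
$$

So, while $J$ exists and $t\le t_1$, we have $-\dot J\ge c\sqrt{M(1-J)/J}$, with $c>0$ independent of $M$. Consequently

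$$
t-t_0\le\int_{t_0}^t\frac{d\sigma}{J(\sigma)}\le\frac1{c\sqrt M}\int_0^1\frac{dJ}{\sqrt{J(1-J)}}=\frac{\pi}{c\sqrt M}. \tag{14}
$$

The function $J$ continues as long as it stays away from zero. For large $M$, (14) therefore forces $J\to0$ at some time $t_*<t_1$. For large $M$, (14) also shows that

$$
r(t)=J(t)\Big(\frac12-\sqrt K\int_{t_0}^t\frac{d\sigma}{\sigma^\alpha J(\sigma)}\Big)
$$

is positive on $[t_0,t_*)$. This radius satisfies (12) with equality, for $x_0=0$ and the velocity in (13).

Our solution thus agrees with (13) at $x=0$ for all $t<t_*$. Hence $\ell(t,0)\to\infty$ as $t\to t_*$, which contradicts the $H^s$ bound on $[t_0,t_1]$. ∎
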